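\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\at}{{\rm at}}
\newcommand{\ran}{\operatorname{Ran}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\begin{document}
\title{Logarithms and fractional powers in the perturbation expansion of many-electron atoms in QED}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study atoms and molecules with any number of electrons in non-relativistic qed, with an
ultraviolet cutoff of the order of the electron rest energy. If the lowest atomic level has no
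accidental degeneracy, we show that the ground state energy has an asymptotic expansion to all
orders in terms $\alpha^r\log^j\alpha$, where $\alpha$ is the fine structure constant and the
exponents $r$ are dyadic rationals. We also show that the one-photon correction to the energy of
helium contains a term of order $\alpha^{15/2}$. Its coefficient is explicit and does not depend
on the cutoff.
\end{abstract}

\section{Introduction}

In non-relativistic quantum electrodynamics (qed) the electrons of an atom are minimally coupled to
photons whose energy is limited by an ultraviolet cutoff. We ask how the ground state energy behaves
as the fine structure constant $\alpha$ tends to zero. The answer depends on how the cutoff is scaled.

For a cutoff of the order of the Rydberg energy, Bach, Fr\"ohlich and Pizzo \cite{BFP06,BFP09}
constructed expansions to all orders with $\alpha$ dependent coefficients. Hasler and Herbst
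\cite{HH11a,HH11b} then proved, for atoms with any number of electrons, that the energy has an
asymptotic power series without logarithms; see also \cite{GH09}. This scaling removes the photons
between the Rydberg energy and the rest energy. They are the ones which produce the logarithm in the
Lamb shift and the magnetic interaction between the electrons. To keep them, the cutoff must be fixed
in units of the rest energy. The published rigorous expansions for a fixed cutoff which we know of
concern one electron and low orders. Hainzl and Seiringer \cite{HS02} treated the leading order in the
coupling to the field. Barbaroux, Chen, Vougalter and Vugalter \cite{BCVV} determined the binding
energy of spinless hydrogen up to an error $o(\alpha^5\log\alpha)$ and showed that a logarithm occurs.
With spin, the order $\alpha^3$ was reached in \cite{BV}.

Our main result is the analog, for a fixed cutoff, of the all-order expansion of the energy in
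\cite{HH11b}. It holds for atoms and molecules with any number of electrons, and it states that the
energy has a complete asymptotic expansion in terms $\alpha^r\log^j\alpha$. The exponents $r$ are
dyadic rationals. In the physics literature the levels of helium are expanded in integer powers of
$\alpha$ and logarithms, and the calculations have reached the order $\alpha^7$ for triplet states
\cite{P06,PYP21}. We prove that for the one-photon correction to the ground state this form breaks down
at the order $\alpha^{15/2}$, and we compute the coefficient. We are not aware that this term has been
noticed before.

Heuristically, its origin is the following. A photon exchanged between two electrons has a wavelength
of the order of the Bohr radius, and hence an energy of order $\alpha$. During its flight, the nucleus
can scatter an electron into a state of comparable kinetic energy, that is, of momentum $\alpha^{1/2}$.
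A second photon with this momentum can in turn produce the scale $\alpha^{1/4}$, and so on. That Coulomb
singularities produce half-integer powers of the photon energy is known from the calculation of Bethe
logarithms \cite{Sch61}.

The proof has two main parts. First we show that, once the photons are given a tiny mass, the
perturbation series in the coupling to the field converges well beyond the physical value of the
coupling. For this we combine a transformation of Schrieffer--Wolff type \cite{SW66} with Pizzo's idea of
adding photons shell by shell \cite{Piz03} and with iterated block diagonalization, as in \cite{DFPR}.
Then we expand each coefficient of this series. Here the difficulty is that the many-body Coulomb
propagator is not explicit and is singular at collisions of all kinds. The key result is
Theorem \ref{thm:corr}, which gives joint expansions of Coulomb correlation functions in all their
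time and length scales. Its proof uses the sectors of Hepp \cite{Hep66} and an elementary version of
Melrose's calculus of polyhomogeneous functions \cite{Mel92}. It needs no information about the form
of the eigenfunctions near multiple collisions.

\section{Model and Statement of Results}

We use units in which $\hbar=c=1$ and the electron mass is $1/2$. Let $\FF$ be the bosonic Fock space
over $L^2(\R^3\times\Z_2)$, with vacuum $\Omega$, and let $H_f=d\Gamma(\omega)$ with $\omega(k)=|k|$.
The vector potential is $A=A^++A^-$, where $A^-=(A^+)^*$ and
$$
A^+(x)=\sum_{\lambda=1,2}\int\frac{\kappa(k)}{2\pi\,\omega(k)^{1/2}}\,\varepsilon(k,\lambda)\,
e^{-ik\cdot x}a^*(k,\lambda)\,dk,\qquad \kappa(k)=e^{-|k|^2/2\Lambda^2}.
$$
Here $\varepsilon(k,1),\varepsilon(k,2),k/|k|$ form an orthonormal basis of $\R^3$. The cutoff
$\Lambda>0$ is arbitrary and independent of $\alpha$.

The space of $N$ electrons is $\HH_\at=\bigwedge^N L^2(\R^3;\mathcal S)$, where $\mathcal S=\C$ or $\C^2$.
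Spin thus enters only through the Pauli principle. Given charges $Z_\mu>0$ at finitely many distinct
points $a_\mu\in\R^3$, we set
$$
H_\at=-\Delta+V,\qquad
V(x)=-\sum_{j=1}^N\sum_\mu\frac{Z_\mu}{|x_j-a_\mu|}+\sum_{i<j}\frac1{|x_i-x_j|}.
$$
The Hamiltonian acts in $\HH_\at\otimes\FF$ and is given by
\begin{equation}\label{eq:H}
H_{g,\alpha}=\sum_{j=1}^N :\!(p_j+gA(x_j))^2\!:+\ \alpha^2V(\alpha x)+H_f ,
\end{equation}
with $p_j=-i\nabla_{x_j}$. Wick ordering changes it by a constant multiple of $g^2$. For small real $g$,
\eqref{eq:H} is a closed semibounded form, and we write $E(g,\alpha)=\inf\sigma(H_{g,\alpha})$. The
physical value of the coupling constant is $g=\alpha^{1/2}$.

Let $G$ be the product of the unitary group of $\mathcal S$ and the group of those orthogonal maps of
$\R^3$ which preserve the nuclear potential. It acts on $\HH_\at$ and, if photons are viewed as
transversal vector fields, on $\FF$. The Hamiltonian is invariant under $G$.

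\vspace{0.3cm}
\noindent
{\bf Hypothesis (H)}
\begin{itemize}
\item[(i)] $E_\at=\inf\sigma(H_\at)$ is an isolated eigenvalue of finite multiplicity.
\item[(ii)] $G$ acts irreducibly on its eigenspace.
\end{itemize}

\noindent
By Zhislin's theorem (i) holds if $N<1+\sum_\mu Z_\mu$. Condition (ii) holds if $E_\at$ is
non-degenerate, and it also allows the multiplets of atoms with open shells.

Let $\psi_\alpha\otimes\Omega$ be a normalized ground state of $H_{0,\alpha}$ and let
$W=2\sum_jA(x_j)\cdot p_j$. The one-photon correction to the energy is $g^2E^{(2)}(\alpha)$, where
$$
E^{(2)}(\alpha)=-\big\|(H_{0,\alpha}-\alpha^2E_\at)^{-1/2}\,W\,\psi_\alpha\otimes\Omega\big\|^2 .
$$
We state the main result for $g^2=\gamma\alpha$, so that the physical model is the case $\gamma=1$.

\begin{theorem}\label{thm:main}
Assume Hypothesis (H). There are polynomials $c_{r,j}$, indexed by the dyadic rationals $r\ge2$ and by
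$j\in\N_0$, with the following properties.
\begin{itemize}
\item[(i)] For every $r_0$, only finitely many $c_{r,j}$ with $r\le r_0$ are nonzero.
\item[(ii)] For every $r_0$ and every $\gamma\ge0$ we have, as $\alpha\downarrow0$,
\begin{equation}\label{eq:main}
E(\sqrt{\gamma\alpha},\alpha)=\sum_{r\le r_0}\sum_j c_{r,j}(\gamma)\,\alpha^r\log^j\alpha+o(\alpha^{r_0}).
\end{equation}
\item[(iii)] The terms linear in $\gamma$ form the asymptotic expansion of $\gamma\alpha E^{(2)}(\alpha)$.
\end{itemize}
\end{theorem}

The next result concerns helium and helium-like ions. By this we mean $N=2$, $\mathcal S=\C^2$, and one
nucleus of charge $Z>1$ at the origin. Then Hypothesis (H) holds. The ground state of $H_\at$ is the
product of the spin singlet and a normalized function $\psi(x_1,x_2)$, which is continuous, strictly
positive, symmetric and $O(3)$ invariant \cite{RS4,Sim82}.

\begin{theorem}\label{thm:helium}
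For helium and helium-like ions, all exponents in the expansion of $\alpha E^{(2)}(\alpha)$ lie in
$\frac12\Z$. The smallest one which is not an integer is $15/2$, and the only term with this exponent is
\begin{equation}\label{eq:frac}
-\frac{2048\sqrt{2\pi}}{693}\,Z^2\left(\int_{\R^3}\frac{\psi(0,y)^2}{|y|^{1/2}}\,dy\right)\alpha^{15/2}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
For helium and helium-like ions, and for all but finitely many $\gamma$, the energy
$E(\sqrt{\gamma\alpha},\alpha)$ has no asymptotic expansion in integer powers of $\alpha$ and $\log\alpha$.
\end{corollary}

We expect that diagrams with two or more photons do not contribute at the order $\alpha^{15/2}$, so that
$\gamma=0$ is the only exception. We have not proved this. In particular we have not excluded a
cancellation of \eqref{eq:frac} at $\gamma=1$. We also leave open whether denominators larger than $2$ occur.

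\section{Outline of the Proof}

In Section \ref{sec:radius} we give the photons a mass $m=\alpha^M$. This changes the energy by
$O(m^{1/4})$, and the perturbation series of the massive model converges for $|g|^2<\alpha^{11/12}$.
Thus at any given precision only finitely many of its coefficients matter. In Section \ref{sec:poly} we
introduce spaces of functions with expansions in several variables. In Section \ref{sec:corr} we show that
Coulomb correlation functions lie in these spaces, and in Section \ref{sec:coeff} we deduce the expansion
of the coefficients. Section \ref{sec:helium} contains the proof of Theorem \ref{thm:helium}, and
Section \ref{sec:final} the proofs of Theorem \ref{thm:main} and Corollary \ref{cor}.

For a sesquilinear form $U$ and an operator $K\ge0$ we write $|U|\le cK$ if
$|U(\phi,\psi)|\le c\|K^{1/2}\phi\|\|K^{1/2}\psi\|$. By $T^{-1}UT$ we mean the form
$U((T^{-1})^*\phi,T\psi)$. For a projection $P$ we set $\bar P=1-P$, and
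$\langle x\rangle=(1+|x|^2)^{1/2}$. Hypothesis (H) is assumed throughout.

\section{Radius of Convergence}\label{sec:radius}

Let $H^m_{g,\alpha}$ be obtained by taking $\omega(k)=(|k|^2+m^2)^{1/2}$ in $H_f$ and in $A$. Let
$E_m(g,\alpha)$ be its ground state energy. For $m>0$ this is an even analytic function near $g=0$, and we
denote its Taylor coefficients by $E_m^{(2n)}(\alpha)$.

Suppose $A_\rho^\pm$ is the part of $A^\pm$ which belongs to some set of photons with $|k|\le\rho$, and
$H_\rho$ is the energy of these photons. The standard bounds for creation and annihilation operators give,
uniformly in $m\geq 0$,
\begin{equation}\label{eq:field}
\|A^-_\rho\psi\|\le C\rho^{1/2}\|H_\rho^{1/2}\psi\|,\qquad
\|A^+_\rho\psi\|\le C\rho^{1/2}\|(H_\rho+\rho)^{1/2}\psi\| .
\end{equation}
For an arbitrary set of photons they hold with $\rho=1$.

\begin{lemma}\label{lem:mass}
For small real $g$ and $0<\alpha,m\le1$ we have $|E_m(g,\alpha)-E(g,\alpha)|\le Cm^{1/4}$ and
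$|E^{(2)}_m(\alpha)-E^{(2)}(\alpha)|\le Cm$.
\end{lemma}

\begin{proof}
After adding a constant, each of the two Hamiltonians is uniformly comparable to the corresponding
operator $-\Delta+H_f+1$. By \eqref{eq:field}, removing the coupling to the photons with $|k|\le m^{1/2}$
is a relative change of order $m^{1/4}$. These photons are then free and can be dropped. For the others
$\omega(k)/|k|=1+O(m)$. This proves the first bound. The second follows from the spectral theorem, since
for $x\ge0$
$$
0\le\frac1{|k|(x+|k|)}-\frac1{\omega(x+\omega)}\le\frac1{|k|^2}-\frac1{\omega^2},
$$
and the right hand side has integral $2\pi^2m$.
\end{proof}

\begin{theorem}\label{thm:radius}
Let $M\ge3$ and $m=\alpha^M$. If $\alpha$ is sufficiently small, then $g\mapsto E_m(g,\alpha)$ extends
analytically from the real axis to the disc $|g|^2<\alpha^{11/12}$, where
$|E_m(g,\alpha)|\le C(\alpha^2+|g|^4)$.
\end{theorem}

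The rest of this section is devoted to the proof. We begin with an abstract lemma.

\begin{lemma}\label{lem:block}
Let $K\ge0$, let $\Pi$ be the projection onto its kernel, and suppose $K\ge\sigma>0$ on $\ran\bar\Pi$.
Let $|R|\le\epsilon K$ and $|U|\le\delta(K+\sigma)$, with $\epsilon\le1/2$ and $\delta\le1/20$. Suppose that
$K,R,U$ are $G$ invariant, and that $\ran\Pi$ is finite dimensional and irreducible. Then there are $e\in\C$
and invariant operators $X=\bar\Pi X\Pi$ and $Y=\Pi Y\bar\Pi$ such that $S=(1+X)(1+Y)$ satisfies
\begin{gather*}
S^{-1}(K+R+U)S=e+K+R',\qquad |R'|\le(\epsilon+5\delta)K,\\
|e|\le2\delta\sigma,\qquad\|K^{1/2}X\|,\ \|K^{1/2}Y^*\|\le6\delta\sigma^{1/2}.
\end{gather*}
If $R$ and $U$ depend analytically on a parameter, then so do $e$, $X$, $Y$ and $R'$.
\end{lemma}

\begin{proof}
Let $L_{ij}$ be the blocks of $K+R+U$, where $0$ refers to $\Pi$ and $1$ to $\bar\Pi$. Only $U$ contributes
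to $L_{00}$, $L_{01}$ and $L_{10}$. Hence $\|L_{00}\|\le\delta\sigma$, and $K^{-1/2}L_{10}$ and
$L_{01}K^{-1/2}$ have norm at most $\delta(2\sigma)^{1/2}$. For $|z|\le\sigma/8$ we have
$|L_{11}-z-K|\le\frac34K$, and thus $\|K^{1/2}(L_{11}-z)^{-1}K^{1/2}\|\le4$. By Schur's lemma
$$
f(z)=L_{00}-L_{01}(L_{11}-z)^{-1}L_{10}
$$
is a scalar, and $|f(z)|\le2\delta\sigma<\sigma/8$. By Rouch\'e's theorem $z-f(z)$ has exactly one zero $e$
in the disc, and it is simple. Set
$$
X=-(L_{11}-e)^{-1}L_{10},\qquad Y=L_{01}(L_{11}-XL_{01}-e)^{-1}.
$$
Conjugation by $1+X$ removes the lower left block and produces the diagonal blocks $e$ and $L_{11}-XL_{01}$.
The form $R'=\bar\Pi(R+U-e-XL_{01})\bar\Pi$ satisfies $|R'|\le(\epsilon+4\delta+8\delta^2)K\le\frac34K$.
Therefore $Y$ is defined and obeys the same bound as $X$. Conjugation by $1+Y$ removes the upper right
block and leaves the diagonal unchanged. All these operations preserve analyticity.
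\end{proof}

Choose $c_0\in(0,1]$ smaller than the spectral gap of $H_\at$, and set $\sigma_j=2^{-j}c_0\alpha^2$. Let
$\HH_j$ be the tensor product of $\HH_\at$ with the Fock space of the photons with $\omega>\sigma_j$. Let
$H^{(j)}$ be the form $H^m_{g,\alpha}-\alpha^2E_\at$ on $\HH_j$, with all other photons omitted, and let
$K_j$ be its value at $g=0$. Then $K_j\ge\sigma_j$ on the orthogonal complement of its kernel, and
$-\Delta+H_f\le C(K_j+\alpha^2)$. For an operator $T$ on $\HH_j$, let $\|T\|_*$ be the largest of the
norms of $T$, $T^{-1}$ and their adjoints, both on $\HH_j$ and on the form domain with the norm
$\|(K_j+1)^{1/2}\cdot\|$.

The terms which create two photons are a small perturbation of $K_0+\alpha^2$ only if $|g|^2\ll\alpha$.
The next lemma removes them.

\begin{lemma}\label{lem:initial}
For $|g|^2\le\alpha^{11/12}$ there is an invariant operator $T$, polynomial in $g$, with $\|T\|_*\le C$ and
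$$
T^{-1}H^{(0)}T=-\Sigma g^4+K_0+U,\qquad|U|\le C\alpha^{1/4}(K_0+\sigma_0),
$$
where $\Sigma$ is independent of $g$ and $|\Sigma|\le C$.
\end{lemma}

\begin{proof}
Write $K=K_0$, $\hat K=K+\alpha^2$ and $\lambda=\alpha^{-1/12}$, so that $|g|^2\le\lambda\alpha$. Call a
photon hard if $\omega>\alpha$ and soft otherwise, and write $A=A_h+A_s$ accordingly. Let
$P=1_{[0,\alpha]}(K)$. Vectors in $\ran P$ contain no hard photons. Hence
$$
Q=\sum_jA_h^+(x_j)^2P=\sum_j\iint w(k,k')e^{-i(k+k')\cdot x_j}a^*(k)a^*(k')\,dk\,dk'\ P
$$
is bounded and maps into $\ran\bar P$. Polarizations are suppressed in the notation.

We use \eqref{eq:field} to estimate the rest of the interaction. The terms $p\cdot A^-$, $A^+\cdot p$ and
$A^+\cdot A^-$ are bounded by $C\hat K$. The term $(A^-+A^-_h)\cdot A_s^-$ is bounded by
$C\alpha^{-1/2}\hat K$, because $H_f+1\le\alpha^{-2}\hat K$. So is $(A_h^+)^2\bar P$, because
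$\bar P\le\alpha^{-1}\hat K$. Therefore
$$
H^{(0)}=K+g^2(Q+Q^*)+U_1,\qquad|U_1|\le C\lambda\alpha^{1/2}\hat K .
$$
Define $Q_1$ like $Q$, with $w$ replaced by $w/D$, where $D=\omega(k)+\omega(k')+|k+k'|^2$. Since
$D\ge2(|k||k'|)^{1/2}$, we have $\|Q_1\|\le C$. As $V$ commutes with the exponentials,
$$
[K,Q_1]=Q+Q_2,\qquad\|Q_2\psi\|\le C\|\hat K^{1/2}P\psi\|,
$$
where $Q_2=\bar PQ_2P$ arises from $Q_1$ by inserting the factor $-2(k+k')\cdot p_j$. In particular
$\|KQ_1\|\le C$. Since $Q_1^2=0$, we may set
$$
T=(1-g^2Q_1)(1+g^2Q_1^*),\qquad T^{-1}=(1-g^2Q_1^*)(1+g^2Q_1).
$$
Then $\|T\|_*\le C$. With respect to the norm $\|\hat K^{1/2}\cdot\|$, both $T$ and $(T^{-1})^*$ are bounded
by $C\lambda$. Thus $|T^{-1}U_1T|\le C\lambda^3\alpha^{1/2}\hat K$. Moreover
$$
T^{-1}\big(K+g^2(Q+Q^*)\big)T=K-g^2(Q_2+Q_2^*)+g^4Q_3+O(|g|^6)
$$
in operator norm, where $\|Q_3\|\le C$ and $PQ_3P=Q_1^*Q_2-Q^*Q_1$. We have
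$\|Q_1^*Q_2\|\le C\alpha^{1/2}$ and
$$
Q^*Q_1=\sum_{i,j}Pf(x_i-x_j)P,\qquad f(x)=2\iint\frac{|w|^2}{D}\,e^{i(k+k')\cdot x}\,dk\,dk' .
$$
The Fourier transform of $f$ is bounded by a multiple of $F*F$, where $F=\kappa^2|k|^{-3/2}\in L^{6/5}$.
The inequalities of Young and Hausdorff--Young give $\|f\|_3\le C$. By Sobolev's inequality,
$\|f(x_i-x_j)P\|\le C\|p_iP\|\le C\alpha^{1/2}$ for $i\ne j$. Let $\Sigma=Nf(0)$. Then
$\|P(Q_3+\Sigma)P\|\le C\alpha^{1/2}$. Using $1\le\alpha^{-2}\hat K$ and $\bar P\le\alpha^{-1}\hat K$ we get
$$
|Q_2+Q_2^*|\le C\alpha^{-1/2}\hat K,\qquad|Q_3+\Sigma|\le C\alpha^{-3/2}\hat K .
$$
Hence all error terms are bounded by $C\lambda^3\alpha^{1/2}\hat K=C\alpha^{1/4}\hat K$.
\end{proof}

\noindent
{\it Proof of Theorem \ref{thm:radius}.}
We construct invariant operators $T_j$ and numbers $e_j$, analytic in $g$, with
\begin{equation}\label{eq:normal}
T_j^{-1}H^{(j)}T_j=e_j+K_j+R_j,\qquad|R_j|\le\epsilon_jK_j .
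\end{equation}
Lemmas \ref{lem:initial} and \ref{lem:block} give this for $j=0$, with $\epsilon_0\le C\alpha^{1/4}$,
$\|T_0\|_*\le C$ and $|e_0|\le C(\alpha^2+|g|^4)$.

Assume \eqref{eq:normal} with $\epsilon_j\leq 1/2$. Let $A_j$ be the field in $H^{(j)}$, and let $A'$ and $H'$ be the field and the
energy of the photons with $\sigma_{j+1}<\omega\le\sigma_j$. Then $H^{(j+1)}=H^{(j)}+H'+U$, where
$$
U=\sum_i\Big(2g\,(p_i+gA_j(x_i))\cdot A'(x_i)+g^2:\!A'(x_i)^2\!:\Big).
$$
The operator $T_j\otimes1$ commutes with $H'$, and $\|T_j\otimes1\|_*\le\|T_j\|_*$. Using \eqref{eq:field}
and $\sigma_j(K_j+1)\le2(K_{j+1}+\sigma_{j+1})$, we find
$$
|T_j^{-1}UT_j|\le\delta_j(K_{j+1}+\sigma_{j+1}),\qquad\delta_j=C|g|\,\|T_j\|_*^2 .
$$
Also $|R_j\otimes 1|\le\epsilon_jK_{j+1}$. So Lemma \ref{lem:block} gives \eqref{eq:normal} for $j+1$, with
$$
\epsilon_{j+1}=\epsilon_j+5\delta_j,\qquad\|T_{j+1}\|_*\le(1+C\delta_j)\|T_j\|_*,\qquad
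|e_{j+1}-e_j|\le\sigma_j .
$$
After $O(|\log\alpha|)$ steps we have $\sigma_j<m$, and all photons are included. Since
$|g\log\alpha|\to0$, for small $\alpha$ we have $\|T_j\|_*\le2\|T_0\|_*$, $\epsilon_j\le1/2$ and
$\delta_j\le1/20$ in all these steps.

The operator defined by the right hand side of \eqref{eq:normal} has the eigenvalue $e_j$, and its spectrum
lies in ${\rm Re}\,z\ge{\rm Re}\,e_j$. For real $g$ it is similar to the self-adjoint operator $H^{(j)}$.
Thus $e_j=\inf\sigma(H^{(j)})$, and the last $e_j$ is the required extension of $E_m-\alpha^2E_\at$.
\qed

\section{Spaces of Polyhomogeneous Functions}\label{sec:poly}

All functions in this section are Borel measurable. Remainders are required to be small, but not smooth.

\begin{definition}
Fix $q\in\N$. For $\nu,J\in\N$, let $\cA^\nu_J$ be the space of functions on $(0,1)$, with values in a
Banach space, which have the form
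$$
f(\theta)=\sum_{\substack{a\in q^{-1}\Z\\-J\le a<\nu}}\ \sum_{b=0}^Jf_{a,b}\,\theta^a\log^b\theta+r(\theta),
\qquad\|r(\theta)\|\le C\,\theta^\nu\langle\log\theta\rangle^J .
$$
The norm $\|f\|_{\nu,J}$ is the maximum of the $\|f_{a,b}\|$ and the best constant $C$. On $(0,1)^d$ we
define $\cA^\nu_J$ by applying this construction in one variable after the other. A function is
polyhomogeneous of type $q$ if for every $\nu$ it lies in some $\cA^\nu_J$.
\end{definition}

The decomposition is unique and $\cA^\nu_J$ is complete. In $d$ variables its elements are the finite sums
of terms
\begin{equation}\label{eq:terms}
r\big((\theta_i)_{i\in I}\big)\prod_{i\notin I}\theta_i^{a_i}\log^{b_i}\theta_i,\qquad
|r|\le C\prod_{i\in I}\theta_i^\nu\langle\log\theta_i\rangle^J,
\end{equation}
with $I\subset\{1,\dots,d\}$. So the order of the variables plays no role. By uniqueness, the exponents
which occur in a polyhomogeneous function have a lower bound independent of $\nu$.

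\begin{lemma}\label{lem:algebra}
\begin{itemize}
\item[(a)] Let $f$ be a Laurent monomial in the $\theta_i^{1/q}$ times a smooth function of
$(\theta_i^{1/q})\in[0,1]^d$. Then $f\in\cA^\nu_J$ for all $\nu$, with $J$ depending only on the monomial.
Its norm is bounded in terms of finitely many derivatives of the smooth factor.
\item[(b)] Sums and products of polyhomogeneous functions of type $q$ are polyhomogeneous of type $q$.
\item[(c)] Let $f$ be polyhomogeneous of type $q$. Substitute for each $\theta_i$ a nonconstant monomial
$\prod_j\vartheta_j^{m_{ij}}$ with $m_{ij}\in\N_0/q'$. The result is polyhomogeneous of type $qq'$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is Taylor's theorem. For (b) and (c), decompose the given functions into terms \eqref{eq:terms} of
sufficiently high order. A product of two such terms is a remainder in the variables of $I\cup I'$, and a
product of powers and logarithms in the others. After a substitution, \eqref{eq:terms} becomes a sum of terms which are
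remainders in those $\vartheta_j$ which occur in some $\theta_i$ with $i\in I$, and products of powers and logarithms
in the others.
\end{proof}

\begin{lemma}\label{lem:push}
Let $I_1,\dots,I_{d'}$ be disjoint nonempty subsets of $\{1,\dots,d\}$ and let $f\in\cA^\nu_J$. For
$\vartheta\in(0,1)^{d'}$, let $F(\vartheta)$ be the integral of $f$ over the set where
$\prod_{i\in I_j}\theta_i=\vartheta_j$ for all $j$, with respect to Lebesgue measure in the variables
$\log\theta_i$. If these integrals converge absolutely, then $\|F\|_{\nu,J'}\le C\|f\|_{\nu,J}$, where
$J'$ depends only on $J$ and $d$.
\end{lemma}

\begin{proof}
First consider a variable which belongs to no $I_j$. Define the finite part of $\int_0^1f\,d\theta/\theta$
by integrating the remainder and assigning to $\theta^a\log^b\theta$ the value $(-1)^bb!\,a^{-b-1}$, or $0$
if $a=0$. This is a bounded operation, and it agrees with the integral whenever the latter converges
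absolutely. By Fubini's theorem we may use it in place of the integral.

It remains to treat the operation $\int_\vartheta^1f(\theta,\vartheta/\theta)\,d\theta/\theta$, which merges
two variables. A product of powers and logarithms is mapped to a sum of such products. A remainder in both
variables is mapped to $O(\vartheta^\nu\langle\log\vartheta\rangle^{2J+1})$. For a mixed term
$r(\theta)(\vartheta/\theta)^a\log^b(\vartheta/\theta)$ write $\int_\vartheta^1=\int_0^1-\int_0^\vartheta$,
which is possible since $a<\nu$. The first integral is $\vartheta^a$ times a polynomial in $\log\vartheta$,
and the second is a remainder.
\end{proof}

The next lemma lets us pass to a limit. It is essential that $A$ and $J_0$ do not depend on $L$.

\begin{lemma}\label{lem:approx}
Let $f$ be a function on $(0,1)^d$ and let $A,J_0\ge0$. Suppose that for every $L$ there are $J$ and functions
$f_\tau$, $0<\tau<1$, such that for all $\nu$
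$$
|f-f_\tau|\le C_L\,\tau^L\prod_i\theta_i^{-J_0},\qquad\|f_\tau\|_{\nu,J}\le C_{L,\nu}\,\tau^{-A\nu-J}.
$$
Then $f$ is polyhomogeneous.
\end{lemma}

\begin{proof}
We first prove an interpolation inequality in one variable. Let $\nu\le\nu'$ and $0<\delta<1$, and suppose
$\|\phi(\theta)\|\le\epsilon\theta^{-J_0}$ and $\|\phi\|_{\nu',J}\le\epsilon\delta^{-\nu'}$. We claim that
\begin{equation}\label{eq:interp}
\|\phi\|_{\nu,J}\le C\epsilon\,\delta^{-\nu-J_0-1}.
\end{equation}
On $[\delta/2,\delta]$ the sum of the terms with $a<\nu'$ is bounded by
$C\epsilon\delta^{-J_0}\langle\log\delta\rangle^J$. Rescale this interval to $[1/2,1]$, where the functions
$\theta^a\log^b\theta$ are linearly independent. We obtain $\|\phi_{a,b}\|\le C\epsilon\delta^{-a-J_0-1}$.
For $\theta\le\delta$, write the remainder of order $\nu$ as the remainder of order $\nu'$ plus the terms
with $a\ge\nu$. For $\theta>\delta$, write it as $\phi$ minus the terms with $a<\nu$. In both cases it is
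bounded by $C\epsilon\delta^{-J_0-1}(\theta/\delta)^\nu\langle\log\theta\rangle^J$. This proves \eqref{eq:interp}.

Now let $\phi=f_\tau-f_{\tau/2}$, $\epsilon=C\tau^L$, $\delta=\tau^{A+1}$ and $\nu'\ge\nu+L+J$. By the first
hypothesis, $\phi$ contains no term more singular than $\theta_i^{-J_0}$. We can thus apply
\eqref{eq:interp} in each variable in turn. In doing so we use the norm of order $\nu$ in the variables
already treated, and the supremum norm with weights $\theta_i^{J_0}$ in those not yet treated. The result is
$$
\|f_\tau-f_{\tau/2}\|_{\nu,J}\le C\tau^{L-d(A+1)(\nu+J_0+1)}.
$$
For large $L$, the sequence $f_{2^{-n}}$ therefore converges in $\cA^\nu_J$, and its limit is $f$.
\end{proof}

\section{Coulomb Correlation Functions}\label{sec:corr}

The objects of this section do not depend on $\alpha$. Let $h=-\Delta+V-E_\at$ act on all of
$L^2(\R^{3N};\mathcal S^{\otimes N})$. Let $P_-$ be the projection onto $\HH_\at$ and $P_\at$ the projection
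onto the ground states of $H_\at$. Set $\Gamma(t)=e^{-th}$ for $t\le1$ and $\Gamma(t)=e^{-th}P_-$ for $t>1$.
A {\it vertex} is an operator of the form $e^{\pm ik_e\cdot x_i}p_{i,b}$ or
$e^{i(\pm k_e\pm k_{e'})\cdot x_i}$, where $k_1,\dots,k_n\in\R^3$. A {\it correlation function} is
\begin{equation}\label{eq:B}
B(t,s)=\int\langle\psi,O_0\Gamma_1O_1\cdots\Gamma_lO_l\,\psi\rangle
\prod_{e=1}^nq_e(k_e)\,e^{-S_e|k_e|^2}\,dk_e .
\end{equation}
Here $\psi\in\ran P_\at$, each $\Gamma_a$ is either $\Gamma(t_a)$ or $P_\at$, and the $q_e$ are polynomials.
The $O_a$ are vertices, and each $k_e$ occurs in exactly two of them, with opposite signs. Each $S_e$ is a
fixed nonzero linear combination, with nonnegative coefficients, of positive variables $s_1,s_2,\dots$

Suppose there are $d$ variables $t_a,s_j$ in all. A {\it sector} is a region in which these variables and the
number $1$ have a given order $\ell_1<\dots<\ell_{d+1}$. The ratios $\theta_i=\ell_i/\ell_{i+1}$ identify it
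with $(0,1)^d$.

\begin{theorem}\label{thm:corr}
In every sector, a correlation function is polyhomogeneous of type $2$.
\end{theorem}

We shall use the Combes--Thomas bounds. There is a $\beta>0$ such that $e^{\beta\langle x\rangle}P_\at$ is
bounded \cite[Section XIII.11]{RS4}, and
\begin{equation}\label{eq:CT}
\begin{aligned}
\|e^{\pm\beta\langle x\rangle}e^{-th}e^{\mp\beta\langle x\rangle}\|&\le C&&(t\le1),\\
\|e^{\pm\beta\langle x\rangle}e^{-th}(P_--P_\at)e^{\mp\beta\langle x\rangle}\|&\le Ce^{-ct}&&(t\ge1/2).
\end{aligned}
\end{equation}
Indeed, conjugation changes $h$ by an operator of relative size $O(\beta)$. The conjugated operator is
sectorial, which gives the first bound. For the second, write the operator as an integral of
$e^{-tz}(z-h)^{-1}P_-$ over a wedge in ${\rm Re}\,z\ge c>0$ which encloses the nonzero spectrum on $\HH_\at$.

\begin{proof}[Proof of Theorem \ref{thm:corr}]
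We verify the hypotheses of Lemma \ref{lem:approx} with $A=2$. Fix a large integer $L$. Constants may depend
on $L$ but not on $\tau$, and $J$ denotes exponents which may depend on $L$ but not on the order of the
expansion. Call a variable {\it small} if it is at most $\tau$, {\it medium} if it lies in $(\tau,1]$, and
{\it large} otherwise.

\medskip\noindent
\underline{Step 1:} The approximation.
Let $\tn{\cdot}$ be the norm of operators from $L^2$ to the Sobolev space $H^{5/4}$. The vertices and $V$ are
bounded from $H^{5/4}$ to $L^2$, uniformly in $k$, and $\tn{e^{t\Delta}}\le Ct^{-5/8}$ for $t\le1$. Hence the
Dyson series of $e^{-th}$ in powers of $V-E_\at$ converges. If $D(t)$ is the sum of its terms of order at
most $L$, then for $t\le1$
$$
\tn{e^{-th}}\le Ct^{-5/8},\qquad\tn{e^{-th}-D(t)}\le Ct^{(3L-5)/8},\qquad\|e^{-th}-e^{t\Delta}\|\le Ct^{3/8}.
$$
Let $\tau'=\tau/(4L)$ and
$$
\cE=\sum_{j=0}^{L-1}\big(D(\tau')-e^{\tau'\Delta}\big)^j\,e^{\tau'\Delta}\,e^{-(L-1-j)\tau'h}.
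$$
With $e^{-\tau'h}$ in place of $D(\tau')$, this sum would equal $e^{-L\tau'h}-(e^{-\tau'h}-e^{\tau'\Delta})^L$.
Therefore $\tn{\cE-e^{-L\tau'h}}\le C\tau^{3L/8-2}$.

We define $B_\tau$ by the following changes in \eqref{eq:B}. If $t_a$ is small, replace $\Gamma(t_a)$ by
$D(t_a)$. Every other factor $\Gamma_a$ has the form $e^{-L\tau'h}\tilde\Gamma_ae^{-L\tau'h}$, where
$\tilde\Gamma_a$ is $P_\at$, or the semigroup at time $t_a-\tau/2$ (times $P_-$ if $t_a>1$). Replace it by
$\cE\tilde\Gamma_a\cE^*$. Finally replace $\psi$ by $\cE\psi$. Making these changes one at a time, we get
\begin{equation}\label{eq:weak}
|B-B_\tau|\le C\tau^{3L/8-l-4}\prod_i\theta_i^{-J_0},
\end{equation}
where $J_0$ accounts for the factors $t_a^{-5/8}$ and the integrals over $k$. It does not depend on $L$.

\medskip\noindent
\underline{Step 2:} Reduction to Gaussian integrals.
Fix a piece of the sector on which $\ell_i\le\tau<\ell_{i+1}$, where $i=0$ means that no variable is small.
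If $t_a$ is large, split $\tilde\Gamma_a$ into $P_\at$ and the exponentially decaying part. Regard
\eqref{eq:B} as a trace, with $|\psi\rangle\langle\psi|$ as one more factor $\tilde\Gamma$, and cut each
middle factor $e^{\tau'\Delta}$ of $\cE$ and $\cE^*$ in half. Then $B_\tau$ is a finite sum of terms in which operators
$$
\mathcal M=e^{\tau'\Delta/2}\,e^{-j\tau'h}\,\tilde\Gamma\,e^{-j'\tau'h}\,e^{\tau'\Delta/2}
$$
alternate with {\it clusters}. A cluster is a product of free heat kernels, vertices and factors $V-E_\at$,
which begins and ends with $e^{\tau'\Delta/2}$. By \eqref{eq:CT} the kernels of the operators $\mathcal M$ satisfy
\begin{equation}\label{eq:M}
|\mathcal M(y,y')|\le C\tau^{-3N/2}e^{-\beta|\langle y\rangle-\langle y'\rangle|}.
\end{equation}
For the decaying parts there is an additional factor $e^{-ct_a}$. For $|\psi\rangle\langle\psi|$ the exponent
may be replaced by $-\beta(\langle y\rangle+\langle y'\rangle)$. From now on $y$ denotes the collection of the
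arguments of all kernels $\mathcal M$.

Write each Coulomb factor in a cluster as
$$
|x|^{-1}=\pi^{-1/2}\int_0^\infty u^{-3/2}e^{-|x|^2/u}\,du,
$$
and split the integral at $u=\tau$. By Hardy's inequality, multiplication by $e^{-|x|^2/u}$ has norm at most
$C\min(1,u^{5/8})$ from $H^{5/4}$ to $L^2$. Hence the integrals of the matrix elements over the parameters $u$
and over the Dyson times converge absolutely.

In a Dyson term of total time $t$, write the time differences as $tv_j/\sum_{j'}v_{j'}$ with $\max_jv_j=1$,
and split the integral according to which $v_j$ equals $1$. The {\it auxiliary variables} are the products
$tv_j$ for the other $j$ (we take $\tau v_j$ if $t=\tau'$) and the parameters $u<\tau$. Split once more
according to the order of the small and auxiliary variables, and append $\tau$ to this ordered list. Let
$\vartheta$ denote the square roots of the ratios of its consecutive members. Let $\vartheta'$ denote the
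square roots of those $\theta_j$ which are formed from $1$ and the large variables. The medium variables and
the parameters $u>\tau$ are held fixed.

Now insert the heat kernels and integrate over the $k_e$. The product of the clusters becomes an integral of
a polynomial times $e^{-\cQ}$ over points $x_v\in\R^3$, one for each electron and each intermediate time. Here
$$
\cQ=\sum_fc_f|\Delta_f|^2,\qquad\Delta_f=x_v-x_{v'}-\xi_f ,
$$
and $f=(v,v')$ runs through the edges of a graph with an additional root vertex, placed at the origin. There
is one edge for each one-electron heat kernel, each Coulomb factor and each $k_e$. Edges to a nucleus end at
the root and have $\xi_f=a_\mu$. The first and last heat kernels of a cluster give the {\it external} edges.
They also end at the root, and $\xi_f$ is a component of $y$. For all other edges $\xi_f=0$.

Call an edge {\it loose} if it comes from a parameter $u>\tau$, or from an $S_e$ which contains a medium or
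large variable. Then $c_f\le C/\tau$. Call the other edges {\it tight}. For them $\rho_fc_f$ is a smooth,
strictly positive function of $\vartheta$ on the closed cube, independent of $\tau$, where $\rho_f$ is a
suitable member of the ordered list. For external edges $\rho_f=\tau$.

\medskip\noindent
\underline{Step 3:} Derivatives of the Gaussian integrals.
Go through the tight edges in the order of increasing $\rho_f$, with the external edges last, and keep an edge
if it closes no cycle with the edges already kept. This yields a spanning tree, since every $x_v$ is joined to an
external edge by heat kernels. We use $z_f=\rho_f^{-1/2}\Delta_f$, for $f$ in the tree, as integration
variables. Then $\cQ\ge c|z|^2$. For any edge $f$ we have
\begin{equation}\label{eq:cycle}
\Delta_f=\sum_{f'}\pm\rho_{f'}^{1/2}z_{f'}+\eta_f ,
\end{equation}
where $f'$ runs through the path in the tree which joins the ends of $f$, and $\eta_f$ is a signed sum of
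vectors $\xi$. If $f$ is tight, then none of these $f'$ comes after $f$.

We claim that all derivatives of $\cQ$ with respect to $\vartheta$ are bounded by powers of $1+\cQ$, with
constants independent of $\tau$ and $y$. There are three cases.
\begin{itemize}
\item If $f$ is tight, not external, and $\eta_f=0$, then $c_f|\Delta_f|^2$ is a quadratic form in $z$ whose
coefficients are smooth functions of $\vartheta$ alone.
\item If $f$ is tight, not external, and $\eta_f\ne0$, then $\eta_f$ is the difference of two nuclear
positions. Then \eqref{eq:cycle} implies $\rho_f^{-1}\le C\cQ$. Each derivative of $\rho_f^{-1/2}$ is bounded
by a power of $\rho_f^{-1}$.
\item If $f$ is loose or external, then the derivatives of $c_f$ are $O(c_f)$. Those of $\Delta_f$ are
$O(\tau^{1/2}|z|)$, and hence $O(c_f^{-1/2}|z|)$.
\end{itemize}
This proves the claim. The variables $\vartheta'$ enter only through those $S_e$ which contain a large
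variable. For these, $S_e^{-1/2}$ is a smooth function of $(\vartheta,\vartheta')$ with uniformly bounded
derivatives. Hence derivatives of $\cQ$ which involve $\vartheta'$ are $O(1+|y|^2+|z|^2)$.

Following the heat kernels through a cluster we also find $\cQ\ge c|y_{\rm in}-y_{\rm out}|^2$, where
$y_{\rm in},y_{\rm out}\in\R^{3N}$ are the two ends of the cluster. We may now differentiate under the
integral over $z$. Including all Jacobians, the integral is a Laurent monomial in $(\vartheta,\vartheta')$
times a smooth function, whose derivatives of order at most $k$ are bounded by
$$
C_k\,\tau^{-J}\langle y\rangle^{C_k}\prod_{\rm clusters}e^{-c|y_{\rm in}-y_{\rm out}|^2}.
$$
The factor $\tau^{-J}$ comes from the polynomial prefactor, so it does not depend on $k$. By \eqref{eq:M}, the
product of this bound with all kernels $\mathcal M$ decays exponentially in $y$. We can therefore integrate
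over $y$, and over the parameters $u>\tau$, at the cost of increasing $J$.

\medskip\noindent
\underline{Step 4:} Conclusion.
Apply Lemma \ref{lem:algebra} (a), and integrate over the auxiliary variables using Lemma \ref{lem:push}.
We find that each term of $B_\tau$ has norm at most $C_\nu\tau^{-J}$ in $\cA^\nu_J$, as a function of
$\theta_1,\dots,\theta_{i-1}$, of $\ell_i/\tau$, and of the ratios formed from $1$ and the large variables.
This is uniform in the medium variables. A kernel $\mathcal M$ may depend on a large time $t_a$. But then it
carries the factor $e^{-ct_a}$, so the term is a remainder in the ratios whose product is $1/t_a$, and the
same bound holds.

It remains to return to the variables $\theta$. We have $\ell_i/\tau=\lambda\theta_i$, where
$\lambda=\ell_{i+1}/\tau\in(1,1/\tau]$. If $\phi\in\cA^\nu_J$, then
$\phi(\lambda\theta)1_{\lambda\theta<1}$ has norm at most
$C\lambda^\nu\langle\log\lambda\rangle^J\|\phi\|_{\nu,J}$, directly from the definition. The product of the
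ratios between $\ell_{i+1}$ and $1$ exceeds $\tau$. Thus any dependence on these ratios is a remainder of
order $\nu$, at the cost of a factor $\tau^{-\nu}$. Summing over the pieces we obtain
$$
\|B_\tau\|_{\nu,J}\le C_\nu\,\tau^{-2\nu-J}.
$$
In view of \eqref{eq:weak}, Lemma \ref{lem:approx} applies.
\end{proof}

\section{Expansion of the Coefficients}\label{sec:coeff}

\begin{theorem}\label{thm:coeff}
Let $n,M\in\N$ and $m=\alpha^M$. Then $\alpha\mapsto E^{(2n)}_m(\alpha)$ is polyhomogeneous on $(0,1)$, and
its type is a power of $2$.
\end{theorem}

\begin{proof}
Rescale positions by $1/\alpha$ and photon momenta by $\alpha$. Then $\alpha^{-2}H^m_{g,\alpha}-E_\at$
becomes $K+gW_1+g^2W_2$, where
$$
K=h+\alpha^{-1}d\Gamma(\tilde\omega),\qquad W_1=2\sum_iA(x_i)\cdot p_i,\qquad W_2=\sum_i:\!A(x_i)^2\!: .
$$
Here $\tilde\omega=(|k|^2+\alpha^{2M-2})^{1/2}$, and $A$ is now formed with $\tilde\omega$ and
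$\kappa(\alpha k)$. Let $\Pi=P_\at\otimes|\Omega\rangle\langle\Omega|$. The eigenvalue $0$ of $K$ is isolated,
and by Hypothesis (H) (ii) it does not split. By \cite[II-(2.31) and Chapter VII]{Kato},
$\alpha^{-2}E_m^{(2n)}$ is a finite rational linear combination of traces of products
$$
\Pi\,W_{i_0}X_1W_{i_1}\cdots X_lW_{i_l}\Pi,\qquad i_0+\dots+i_l=2n .
$$
Each $X_a$ is either $\Pi$ or a power of the reduced resolvent,
$$
K^{-b}\bar\Pi=\int_0^\infty\frac{t_a^{b-1}}{(b-1)!}\,(e^{-t_aK}-\Pi)\,dt_a .
$$
Apply Wick's theorem and the pull-through formula. This gives a sum over pairings of the $2n$ fields. An
interval $t_a$ which is spanned by a photon line contributes $e^{-t_ah}$. Any other interval contributes
$e^{-t_ah}-P_\at$. A line $e$ which spans the total time $T_e$ contributes, apart from the exponentials at its ends,
\begin{multline}\label{eq:photon}
\frac{\kappa(\alpha k)^2}{4\pi^2}\Big(\delta_{bb'}-\frac{k_bk_{b'}}{|k|^2}\Big)
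\frac{e^{-T_e\tilde\omega/\alpha}}{\tilde\omega}\\
=\frac{|k|^2\delta_{bb'}-k_bk_{b'}}{4\pi^2}\int_0^\infty\!\!\int_0^\infty\frac{ds_e\,ds_e'}{\sqrt{\pi s_e}}
\exp\Big(-\alpha^{2M-2}s_e-\frac{T_e^2}{4\alpha^2s_e}\Big)e^{-S_e|k|^2},
\end{multline}
where $S_e=s_e+s_e'+\alpha^2/\Lambda^2$. Since the sums over the electrons preserve $\HH_\at$, we may replace
$e^{-th}$ by $\Gamma(t)$ before we expand these sums.

Thus each pairing is an integral over the variables $t_a,s_e,s_e'$. The integrand is an explicit weight times
a linear combination of correlation functions in the variables $t_a,s_e,s'_e,\alpha^2$. The integral converges
absolutely. Indeed, the matrix elements are $O(\prod_a(1+t_a^{-5/8}))$ uniformly in $k$, the integrand of
the double integral in \eqref{eq:photon} is positive, and every $t_a$ is damped exponentially, either by the
photon mass or by the atomic gap.

Write the $d$ integration variables as $e^{-u_1},\dots,e^{-u_d}$, and let $\alpha=e^{-u_0}$. Cut the
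half-space $u_0>0$ of $\R^{d+1}$ along the hyperplanes on which
\begin{itemize}
\item two of the numbers $t_a,s_e,s_e',\alpha^2,1$ are equal, or
\item $t_a^2=\alpha^2s_e$, or $\alpha^{2M-2}s_e=1$, for some $a$ and $e$.
\end{itemize}
The pieces are pointed rational polyhedral cones. Subdivide them into simplicial cones without adding rays.
On a ray with $u_0=0$ choose an integer generator, and on any other ray choose the generator with $u_0=1$.

We claim that the generators with $u_0=1$ have dyadic entries. Such a generator solves a nonsingular system of
$d$ of the above equations. In terms of $v_j=u_j-2$, each equation either prescribes an integer value for some
$v_j$, or reads $v_i=v_j$ or $v_i=2v_j$. Group the unknowns which are linked by equations of the last two
kinds. Within a group they differ by factors which are powers of $2$. If a value is prescribed in the group,
then all its members are dyadic. Otherwise its equations are homogeneous, so all its members vanish. This
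proves the claim.

Parameterize a simplicial cone with generators $w_0,\dots,w_d$ by $u=-\sum_jw_j\log\vartheta_j$, where
$\vartheta\in(0,1)^{d+1}$. The cone lies in one sector, and the ratios $\theta_i$ of that sector are monomials
in $\vartheta$ with nonnegative dyadic exponents. By Theorem \ref{thm:corr} and Lemma \ref{lem:algebra} (c),
the correlation functions are polyhomogeneous in $\vartheta$, and their type is a power of $2$. The weight is
a monomial times factors $\exp(-y^{\pm1}\phi)$. Here $y$ is a monomial with nonnegative dyadic exponents, and
$\phi$ is a positive constant or $(T_e/\max t_a)^2/4$, the maximum being over the intervals spanned by $e$. Such factors
are smooth functions of $\vartheta^{1/q}\in[0,1]^{d+1}$, for a suitable power $q$ of $2$. So the whole
integrand is polyhomogeneous. Finally, $\alpha$ is the product of those $\vartheta_j$ whose generator has
$u_0=1$. The theorem now follows from Lemma \ref{lem:push}.
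\end{proof}

\section{Helium}\label{sec:helium}

In this section we prove Theorem \ref{thm:helium}. We drop the spin factor, so that $h\ge0$ acts in $L^2(\R^6)$.
By $\partial_{i,a}$ we denote the derivative with respect to the $a$-th component of $x_i$. The fractional power
comes from the following lemma.

\begin{lemma}\label{lem:short}
Let $F\in C^\infty(\R^3)$ be even, have polynomially bounded derivatives, and vanish at $0$ to a sufficiently
high order. Set
$$
I_{ij}(t)=\iint\partial_{i,a}\psi(x)\,e^{-th}(x,x')\,F(x_i-x_j')\,\partial_{j,b}\psi(x')\,dx\,dx' .
$$
Then $I_{ii}(t)=O(t^4)$ as $t\downarrow0$. For $i\ne j$, $I_{ij}(t)$ is a cubic polynomial in $t$ plus
$$
-\frac{256\sqrt\pi}{315}\,Z^2\,t^{7/2}\int F(y)\,\psi(0,y)^2\,\partial_a\partial_b|y|^{-1}\,dy+O(t^{11/3}).
$$
\end{lemma}

\begin{proof}
For $t\le1$ we have $0\le e^{-th}(x,x')\le Ct^{-3}e^{-|x-x'|^2/5t}$, see \cite[Section B.6]{Sim82}. This gives
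the statement for $i=j$. Now let $(i,j)=(1,2)$.

We first replace $F(x_1-x_2')$ by a product $\phi_1(x_1)\phi_2(x_2')$ of real test functions whose supports are
at a distance of at least $2\rho$, with $\rho\le1$. One of the supports is at a distance of at least $\rho$ from
the origin. By symmetry we may assume that it is that of $\phi_2$. Let $\chi$ be smooth, equal to $1$ within
$\rho/4$ of this support, and equal to $0$ beyond $\rho/2$. By the Gaussian bound, the integral equals
$\langle f_1,e^{-th}f_2\rangle+O(t^4)$, where
$$
f_1=\phi_1(x_1)\chi(x_2)\,\partial_{1,a}\psi,\qquad f_2=(1-\chi(x_1))\phi_2(x_2)\,\partial_{2,b}\psi .
$$
Both functions are supported in $U=\{x_2\ne0,\ x_1\ne x_2\}$, where $V+Z/|x_1|$ is smooth. Difference quotients
show that all derivatives of $\psi$ with respect to $x_2$ lie in $H^2_{\rm loc}(U)$, and they decay exponentially.

For a smooth coefficient $v$ supported in $U$, differentiating $h\psi=0$ gives
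$h(v\,\partial_{1,c}\psi)=-v(\partial_{1,c}V)\psi$ modulo $L^2$. By Hardy's inequality,
$\||x|^{-2}(u-u(0))\|\le C\|u\|_{H^2}$ on $\R^3$. With $e_c(x_1)=x_{1,c}/|x_1|^3$ we therefore have
\begin{equation}\label{eq:hsing}
h(v\,\partial_{1,c}\psi)=-Z\,e_c(x_1)\,(v\psi)(0,x_2)\quad\text{modulo }L^2 .
\end{equation}
This applies to $f_1$. Next, $hf_2=f_3+w\psi$, where
$$
f_3=[h,(1-\chi)\phi_2]\,\partial_{2,b}\psi,\qquad w=-(1-\chi)\phi_2\,\partial_{2,b}V .
$$
Near $x_1=0$, $f_3$ is a sum of $x_2$-derivatives of $\psi$ with coefficients independent of $x_1$. Hence
$hf_3$ contains no $x_1$-derivative of $\psi$ there, and $f_3,hf_3\in H^2$. It follows that $f_2\in D(h^2)$ and
$h^2f_2=-2\sum_c(\partial_{1,c}w)\partial_{1,c}\psi$ modulo $H^2$. We have
$\partial_{1,c}w(0,y)=\phi_2(y)\partial_c\partial_b|y|^{-1}$. So \eqref{eq:hsing} gives, modulo $L^2$,
\begin{align*}
hf_1&=-Z\,\phi_1(0)\,e_a(x_1)\,\chi(x_2)\,\psi(0,x_2),\\
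h^3f_2&=2Z\sum_ce_c(x_1)\,\phi_2(x_2)\,\psi(0,x_2)\,\partial_c\partial_b|x_2|^{-1}.
\end{align*}

The fourth derivative of $\langle f_1,e^{-th}f_2\rangle$ is $\langle hf_1,e^{-th}h^3f_2\rangle$. Now
$e_c\in H^{-1/2-\epsilon}$ for all $\epsilon>0$, and $e^{-th}$ and $e^{t\Delta}$ have norm $O(t^{-(s+s')/2})$ from
$H^{-s}$ to $H^{s'}$ for $0\le s,s'\le1$. Thus the $L^2$ parts contribute $O(t^{-1/3})$. Since $V$ is bounded from
$H^{1/2}$ to $H^{-1/2}$, Duhamel's formula allows us to replace $e^{-th}$ by $e^{t\Delta}$ with the same error.
The heat flow in $x_2$ may then be omitted, because the factors depending on $x_2$ are smooth. By Fourier
transformation, $\langle e_a,e^{t\Delta}e_c\rangle=\frac43\sqrt\pi\,t^{-1/2}\delta_{ac}$ on $\R^3$. So the fourth
derivative equals
$$
-\frac{8\sqrt\pi}3\,Z^2\,t^{-1/2}\int\big(\phi_1(0)\phi_2(y)+\phi_1(y)\phi_2(0)\big)\,\psi(0,y)^2\,
\partial_a\partial_b|y|^{-1}dy+O(t^{-1/3}).
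$$
The second product vanishes in our case, and we have added it to cover the symmetric case. Four integrations
turn $t^{-1/2}$ into $\frac{16}{105}t^{7/2}$.

Only finitely many local elliptic estimates were used. All constants are therefore bounded by a fixed power of
$1/\rho$, times fixed $C^k$ norms of $\phi_1$ and $\phi_2$, times a factor which decays exponentially in the
distances of both supports from the origin. Take a smooth partition of unity of $\{x_1\ne x_2'\}$ subordinate to
cubes whose sides are a small multiple of $\min(1,|x_1-x_2'|)$, and expand in a Fourier series on each cube. This
writes $F(x_1-x_2')$ as a sum of products $\phi_1\phi_2$. Since $F$ vanishes to high order at $0$, the constants
are summable, and the lemma follows.
\end{proof}

\noindent
{\it Proof of Theorem \ref{thm:helium}.}
By Lemma \ref{lem:mass} and Theorem \ref{thm:coeff}, $E^{(2)}(\alpha)$ has an expansion in powers and logarithms
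to all orders. We find its non-integer exponents from the Mellin transform.

\medskip\noindent
\underline{Step 1:} An integral formula.
Formula \eqref{eq:photon} without the mass term gives $E^{(2)}(\alpha)=-\pi^{-2}\alpha^2Y(\alpha)$, where
$$
Y(\alpha)=\int_0^\infty\!\!\int_0^\infty w(t/\alpha,s)\,B(t,s+\alpha^2/\Lambda^2)\,ds\,dt,\qquad
w(T,s)=\int_0^s\frac{e^{-T^2/4u}}{\sqrt{\pi u}}\,du .
$$
Here $B(t,S)$ is the sum over $i,j,a,b$ of the integrals $I_{ij}(t)$ formed with
$$
F_{ab}(y)=(\partial_a\partial_b-\delta_{ab}\Delta)\,(\pi/S)^{3/2}e^{-|y|^2/4S}.
$$
It is a sum of correlation functions. By reflection symmetry $e^{-ik\cdot x_j}\varepsilon\cdot p_j\psi$ is
orthogonal to $\psi$, so $|B(t,S)|\le Ce^{-ct}S^{-5/2}$.

By Theorem \ref{thm:corr}, $B(t,S)\sim\sum B_{r,j}(S)\,t^r\log^jt$ as $t\downarrow0$, with $r\in\frac12\N_0$.
Apply Lemma \ref{lem:short} to $F_{ab}$ minus a Taylor polynomial of high degree. The Taylor polynomial
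contributes a finite sum of powers of $S$ times functions of $t$. Moreover
$$
\sum_{a,b}F_{ab}(y)\,\partial_a\partial_b|y|^{-1}=\tfrac12\pi^{3/2}S^{-7/2}|y|^{-1}e^{-|y|^2/4S}.
$$
We conclude that, up to finite linear combinations of powers of $S$, the functions $B_{r,j}$ with non-integer
$r\le7/2$ vanish, with the single exception of
\begin{equation}\label{eq:B72}
B_{7/2,0}(S)=-\frac{256\pi^2}{315}\,Z^2S^{-7/2}\int\frac{e^{-|y|^2/4S}}{|y|}\,\psi(0,y)^2\,dy .
\end{equation}

\noindent
\underline{Step 2:} The Mellin transform.
For $0<{\rm Re}\,z<2$ we have the absolutely convergent integral
\begin{equation}\label{eq:mellin}
\int_0^\infty\alpha^{z-1}Y(\alpha)\,d\alpha=\int_0^\infty\!\!\int_0^\infty S^{(z+1)/2}\,\Phi(z,t/S)\,B(t,S)\,dS\,dt,
\end{equation}
where $\Phi(z,x)=\int_0^\Lambda a^{z-1}w(x/a,1-a^2/\Lambda^2)\,da$. The function $\Phi$ is entire in $z$ and
rapidly decreasing as $x\to\infty$. With Euler's beta function ${\rm B}$, for large ${\rm Re}\,p$,
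$$
\int_0^\infty x^{p-1}\Phi(z,x)\,dx=\frac{\varphi(p)}2\,\Lambda^{z+p}\,{\rm B}\Big(\frac{z+p}2,\frac{p+3}2\Big),
\qquad\varphi(p)=\frac{2^p\,\Gamma(p/2)}{\sqrt\pi\,(p+1)} .
$$
This decays exponentially on vertical lines. Mellin inversion gives, as $x\downarrow0$ and locally uniformly in
$z\in\C\setminus\Z$,
$$
\Phi(z,x)\sim\sum_{n\ge0}\big(\varphi_n(z)\,x^{z+2n}+\chi_n(z)\,x^n\big),\qquad\varphi_0(z)=\varphi(-z),
$$
with coefficients analytic in $\C\setminus\Z$.

In each of the six sectors of $(t,S,1)$, insert the expansion of $B$ into \eqref{eq:mellin}, and also that of
$\Phi$ if $t<S$. Taking finite parts term by term gives the meromorphic continuation. Off the integers, its poles
can only come from integrals of $\theta^{cz+a}\log^b\theta$ with $a\in\frac12\Z$ and $c\ne0$. The parameter $z$ enters the
exponents only through $S^{z/2}$ and $t^zS^{-z/2}$. Hence $c=\pm\frac12$, which produces integer poles, with one
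exception: in the two sectors where $t$ is the smallest of $t,S,1$, the first ratio has $c=1$.
So all poles lie in $\frac12\Z$. At a non-integer pole, the principal part is that of
\begin{equation}\label{eq:poles}
\sum_{n,r,j}\varphi_n(z)\int_0^1t^{z+2n+r}\log^jt\,dt\ \int_0^\infty S^{(1-z)/2-2n}B_{r,j}(S)\,dS .
\end{equation}
The last integral stands for the sum of the meromorphic continuations of the integrals over $(0,1)$ and
$(1,\infty)$. For $S<1$ we have extended the integration over $t$ from $(0,S)$ to $(0,1)$, which affects only
integer poles.

\medskip\noindent
\underline{Step 3:} The first non-integer pole.
For a pure power of $S$, the last integral in \eqref{eq:poles} vanishes identically. By Step 1, the first
non-integer pole is therefore a simple pole at $z=-9/2$, and it comes from \eqref{eq:B72} with $n=0$. We use
$$
\int_0^\infty S^{\nu-1}e^{-|y|^2/4S}\,dS=\Gamma(-\nu)\,(|y|^2/4)^\nu
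$$
for $-1<{\rm Re}\,\nu<0$, where $\nu=-2-z/2$, and continue analytically to $\nu=1/4$. The residue is the coefficient
of $\alpha^{9/2}$ in $Y$, and it equals
$$
-\frac{256\pi^2}{315}\,Z^2\,\varphi(9/2)\,\frac{\Gamma(-1/4)}{\sqrt2}\int\frac{\psi(0,y)^2}{|y|^{1/2}}\,dy .
$$
Since $\Gamma(9/4)\Gamma(-1/4)=-\frac54\sqrt2\,\pi$, we have
$\varphi(9/2)\Gamma(-1/4)/\sqrt2=-\frac{40}{11}\sqrt{2\pi}$. As $\alpha E^{(2)}=-\pi^{-2}\alpha^3Y$, we obtain
\eqref{eq:frac}. This term is nonzero because $\psi$ is strictly positive.
\qed

\section{Main Theorem}\label{sec:final}

\noindent
{\it Proof of Theorem \ref{thm:main}.}
Given $r_0\ge2$, choose integers $M>4r_0$ and $n_0>12r_0$. Let $m=\alpha^M$ and $g^2=\gamma\alpha$. Then
$g^2/\alpha^{11/12}=\gamma\alpha^{1/12}$. By Lemma \ref{lem:mass}, Theorem \ref{thm:radius} and Cauchy's estimates,
$$
E(\sqrt{\gamma\alpha},\alpha)=\alpha^2E_\at+\sum_{n=1}^{n_0-1}\gamma^n\alpha^nE_m^{(2n)}(\alpha)
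+O(\alpha^{n_0/12})+O(\alpha^{M/4}).
$$
Both error terms are $o(\alpha^{r_0})$. Expanding the finitely many coefficients by Theorem \ref{thm:coeff}, we
obtain \eqref{eq:main} with finitely many terms, dyadic exponents, and coefficients which are polynomials in
$\gamma$. The coefficients of an asymptotic expansion are unique, so they do not depend on $r_0$, $M$ or $n_0$.
Theorem \ref{thm:radius} shows that the energy is $O(\alpha^2)$, so only exponents $r\ge2$ occur. Part (iii) follows
from the second bound of Lemma \ref{lem:mass}.
\qed

\medskip\noindent
{\it Proof of Corollary \ref{cor}.}
By Theorem \ref{thm:main} (iii) and Theorem \ref{thm:helium}, the polynomial $c_{15/2,0}$ has a nonzero linear
term. It therefore has only finitely many zeros.
\qed

\begin{thebibliography}{99}

\bibitem{BFP06} V. Bach, J. Fr\"ohlich, A. Pizzo, {\it Infrared-finite algorithms in QED: the groundstate of an
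atom interacting with the quantized radiation field}, Comm. Math. Phys. 264 (2006), 145--165.

\bibitem{BFP09} V. Bach, J. Fr\"ohlich, A. Pizzo, {\it Infrared-finite algorithms in QED II. The expansion of the
groundstate of an atom interacting with the quantized radiation field}, Adv. Math. 220 (2009), 1023--1074.

\bibitem{BCVV} J.-M. Barbaroux, T. Chen, V. Vougalter, S. Vugalter, {\it Quantitative estimates on the binding
energy for hydrogen in non-relativistic QED}, Ann. Henri Poincar\'e 11 (2010), 1487--1544; arXiv:0903.1854.

\bibitem{BV} J.-M. Barbaroux, S. Vugalter, {\it Quantitative estimates on the binding energy for hydrogen in
non-relativistic QED. II. The spin case}, arXiv:1306.4464.

\bibitem{DFPR} S. Del Vecchio, J. Fr\"ohlich, A. Pizzo, S. Rossi, {\it Lie-Schwinger block-diagonalization and
gapped quantum chains: analyticity of the ground-state energy}, arXiv:1908.07486.

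\bibitem{GH09} M. Griesemer, D. Hasler, {\it Analytic perturbation theory and renormalization analysis of matter
coupled to quantized radiation}, Ann. Henri Poincar\'e 10 (2009), 577--621.

\bibitem{HS02} C. Hainzl, R. Seiringer, {\it Mass renormalization and energy level shift in non-relativistic QED},
Adv. Theor. Math. Phys. 6 (2002), 847--871.

\bibitem{HH11a} D. Hasler, I. Herbst, {\it Convergent expansions in non-relativistic QED: analyticity of the ground
state}, J. Funct. Anal. 261 (2011), 3119--3154; arXiv:1005.3522.

\bibitem{HH11b} D. Hasler, I. Herbst, {\it Smoothness and analyticity of perturbation expansions in QED},
Adv. Math. 228 (2011), 3249--3299; arXiv:1007.0969.

\bibitem{Hep66} K. Hepp, {\it Proof of the Bogoliubov--Parasiuk theorem on renormalization}, Comm. Math. Phys. 2
(1966), 301--326.

\bibitem{Kato} T. Kato, {\it Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

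\bibitem{Mel92} R. B. Melrose, {\it Calculus of conormal distributions on manifolds with corners}, Internat. Math.
Res. Notices (1992), 51--61.

\bibitem{P06} K. Pachucki, {\it $\alpha^4\mathcal R$ corrections to singlet states of helium}, Phys. Rev. A 74
(2006), 022512.

\bibitem{PYP21} V. Patk\'o\v{s}, V. A. Yerokhin, K. Pachucki, {\it Complete $\alpha^7m$ Lamb shift of helium triplet
states}, Phys. Rev. A 103 (2021), 042809.

\bibitem{Piz03} A. Pizzo, {\it One-particle (improper) states in Nelson's massless model}, Ann. Henri Poincar\'e 4
(2003), 439--486.

\bibitem{RS4} M. Reed, B. Simon, {\it Methods of Modern Mathematical Physics IV: Analysis of Operators}, Academic
Press, 1978.

\bibitem{SW66} J. R. Schrieffer, P. A. Wolff, {\it Relation between the Anderson and Kondo Hamiltonians},
Phys. Rev. 149 (1966), 491--492.

\bibitem{Sch61} C. Schwartz, {\it Lamb shift in the helium atom}, Phys. Rev. 123 (1961), 1700--1705.

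\bibitem{Sim82} B. Simon, {\it Schr\"odinger semigroups}, Bull. Amer. Math. Soc. 7 (1982), 447--526.

\end{thebibliography}

\end{document}
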